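\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Oo}{\mathcal{O}}
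\newcommand{\Fix}{\mathbf{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Wobbly components and Hermitian real forms]{Wobbly components of length two\\ and Hermitian real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\CC^\times$-fixed points of length two in moduli spaces of $G$-Higgs bundles are attached to Hermitian real forms $G_\RR$. For all six families of such forms, and on every curve of genus $g\geq2$, we determine which fixed point components are wobbly, and we prove that wobbliness is equivalent to $G_\RR$-wobbliness. For $\Sp(2n,\RR)$ with $n\geq3$, a component of degree $d$ is wobbly if and only if $2d+2\lfloor(d-2g+2)/(n-2)\rfloor>5g-5$. All components are wobbly for $\SO^*(2n)$ with $n\geq 3$, for $\SO_0(2,m)$ with $m\geq6$, and for the two exceptional forms. For $\U(n_0,n_1)$ the classification corrects the statement of Pe\'on-Nieto that all components of length two are wobbly in rank higher than three.
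\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$ and let $G$ be a complex reductive group. Scaling the Higgs field defines an action of $\CC^\times$ on the moduli space of $G$-Higgs bundles on $X$. Each smooth fixed point attracts a Lagrangian affine space. The point is called very stable if this space meets the nilpotent cone only at its origin, and wobbly otherwise. The notion is due to Drinfeld and Laumon \cite{Laumon} for vector bundles, and to Hausel and Hitchin \cite{HH} for other fixed points. A single very stable point computes the multiplicity of a component of the nilpotent cone and provides a closed Lagrangian brane. So one wants to know which fixed point components contain such a point.

The components of types $(n)$ and $(1,\dots,1)$ do \cite{Laumon,HH}. For arbitrary $G$, Gonz\'alez classified the very stable points with generically regular Higgs field \cite{Gonzalez}. Chains of constant subregular Jordan type are treated in \cite[\S11]{Rayan}. At the opposite end from the regular case lie the fixed points of length two. For $G=\GL_n$ they have the form $(F_0\oplus F_1,\ \varphi\colon F_1\to F_0K)$, and they were studied by Pe\'on-Nieto \cite{PN}. Theorem 6.1 of that paper states that all their components are wobbly when $n>3$, the case $n=3$ being attributed there to joint work with Pauly. The same paper introduces $G_\RR$-wobbliness (see also \cite{GH}) and asks how far the real form attached to a component controls its wobbliness.

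In this paper we solve the problem in length two for all Lie types. A fixed point of length two comes from a grading $\mathfrak g=\fm^-\oplus\fh\oplus\fm^+$, that is, from a Hermitian real form $G_\RR$. Theorem \ref{thm:main} gives a necessary and sufficient numerical condition for wobbliness in each of the six families, valid on every curve. The conclusion that every component is wobbly holds for $\SO^*(2n)$ with $n\geq3$, for $\SO_0(2,m)$ with $m\geq6$, and in types $E_6$ and $E_7$. For $\Sp(2n,\RR)$ there are very stable components in arbitrarily high rank. If $n\geq3$, a component with Toledo invariant $d>0$ is wobbly exactly when
\[
2d+2\left\lfloor\frac{d-2(g-1)}{n-2}\right\rfloor>5(g-1).
\]
The virtual equivariant multiplicity, which is always a polynomial in this case, gives no obstruction. For $\U(n_0,n_1)$ we find very stable components precisely when $\frac12\leq n_0/n_1\leq2$. Thus \cite[Theorem 6.1]{PN} does not hold as stated; Remark \ref{rk:correction} locates the discrepancy. The equivalence of wobbliness and $G_\RR$-wobbliness, which is deduced from that theorem in \cite{PN}, remains true, and we prove it for all six families at once.

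The proof of this equivalence extends Laumon's use of the isotropy of the nilpotent cone. In the symplectic case we construct nilpotent fields by a Chern class computation on the Jacobian, as in the Kempf and Kleiman--Laksov proofs of the existence of special divisors (see \cite{ACGH}). We exclude all other nilpotent fields by a recursion on pairs of quadratic forms, modelled on the construction of Kraft and Procesi \cite{KP}. For $\GL_n$ we rely, as \cite{PN} does, on results of Hirschowitz and Russo--Teixidor i Bigas. We do not classify components of length three or more, and we do not treat $\mathrm{PSp}_{2n}$-bundles that fail to lift to $\Sp_{2n}$.

The paper is organised as follows. Section \ref{sec:prelim} fixes notation and recalls known results. Section \ref{sec:real} reduces the problem to $G_\RR$-Higgs bundles. Section \ref{sec:wobbly} constructs nilpotent fields, and Section \ref{sec:vs} shows that the conditions found there are necessary. The classification and its consequences are in Section \ref{sec:main}. Section \ref{sec:mult} compares it with virtual equivariant multiplicities.

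\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $K$ is the canonical bundle and
\[
\gamma:=g-1.
\]
We often omit the symbol $\otimes$. For coherent sheaves $A,B$ on $X$ we put
\[
\chi(A,B)=\dim\Hom(A,B)-\dim\Ext^1(A,B)=\rk A\deg B-\rk B\deg A-\gamma\rk A\rk B.
\]
A property holds at a \emph{general} point if it holds outside countably many proper closed subsets.

\subsection{Wobbly and very stable points and components}

Let $\M^s$ be the moduli space of stable and simple $G$-Higgs bundles, and let $h$ be the Hitchin map. The variety $\M^s$ is smooth and carries a symplectic form $\omega$ of weight one. By a \emph{component} we mean a connected component $\Fix$ of the fixed locus of $\M^s$. For $\Ee\in\Fix$ let
\[
\Ee^+=\{z\in\M^s:\lim_{t\to0}t\cdot z=\Ee\},\qquad \Fix^+=\bigcup_{\Ee\in\Fix}\Ee^+ .
\]
Write $T_k$ for the weight $k$ part of $T_\Ee\M^s$. Then $\Fix$ is smooth with tangent space $T_0$, and $\omega$ pairs $T_k$ perfectly with $T_{1-k}$. The map $\Fix^+\to\Fix$ is Zariski locally and equivariantly trivial, with fibre $\bigoplus_{k>0}T_k$ \cite[Theorem 4.1]{BB}.

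\begin{definition}[\cite{HH}]
The point $\Ee$ is very stable if $\Ee^+\cap h^{-1}(0)=\{\Ee\}$, and wobbly otherwise. A component is very stable if it contains a very stable point, and wobbly otherwise.
\end{definition}

Very stability is open in $\Fix$, because $(\Fix^+\setminus\Fix)/\CC^\times$ is proper over $\Fix$.

\subsection{Hermitian real forms}

Let $\mathfrak g=\fm^-\oplus\fh\oplus\fm^+$ be a grading in degrees $-1,0,1$, and let $H$ be the Levi subgroup with Lie algebra $\fh$. Then $\mathfrak g=\fh\oplus(\fm^-\oplus\fm^+)$ is the complexified Cartan decomposition of a Hermitian real form $G_\RR$, of real rank $r$ say. A $G_\RR$-Higgs bundle $(E,\varphi+\beta)$ consists of an $H$-bundle $E$ and sections
\[
\varphi\in H^0(E(\fm^-)K),\qquad\beta\in H^0(E(\fm^+)K).
\]
We work with the following groups. They account for every irreducible Hermitian symmetric space.
\[
\begin{array}{l|l|l|l|l}
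G_\RR&G&E&E(\fm^+)&r\\ \hline
\U(n_0,n_1)&\GL_{n_0+n_1}&(F_0,F_1)&F_0^*F_1&\min(n_0,n_1)\\
\Sp(2n,\RR)&\Sp_{2n}&V&S^2V&n\\
\SO_0(2,m),\ m\geq4&\SO_{m+2}&(L,W)&LW&2\\
\SO^*(2n),\ n\geq3&\SO_{2n}&V&\Lambda^2V&\lfloor n/2\rfloor\\
E_{6(-14)}&E_6&&\text{of rank }16&2\\
E_{7(-25)}&E_7&&\text{of rank }27&3
\end{array}
\]
Here $F_i$ has rank $n_i$ and degree $d_i$, $V$ has rank $n$ and degree $d$, $L$ is a line bundle of degree $d$, and $W$ is a special orthogonal bundle of rank $m$.

A \emph{fixed point of length two} is a point $\Ee=(E,\varphi)$ of $\M^s$ as above with $\beta=0$. Stability gives $\deg E(\fm^+)>0$. So $d>0$ in rows two to four, and $n_0d_1-n_1d_0>0$ in row one. The weights of $T_\Ee\M^s$ are $-1,0,1,2$, with
\[
T_0=\HH^1\big(E(\fh)\xrightarrow{\ad\varphi}E(\fm^-)K\big),\qquad T_2=H^0(E(\fm^+)K).
\]
The pairs $(E,\varphi)$ in a component $\Fix$ form a smooth irreducible stack $\Ff$, a gerbe over $\Fix$, with
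\begin{equation}\label{eq:dimF}
\dim\Ff=\chi(E(\fm^-)K)-\chi(E(\fh)).
\end{equation}

The restricted root system is of type $C_r$ or $BC_r$. By Kostant--Rallis \cite{KR}, the nilpotent elements of $\fm^-\oplus\fm^+$ are therefore the common zeros of $H$-invariant polynomials $p_1,\dots,p_r$ of degrees $2,4,\dots,2r$. Invariance forces $p_i$ to have bidegree $(i,i)$. Hence
\[
\Nn_\Ee:=\{\beta\in H^0(E(\fm^+)K):\varphi+\beta\text{ is nilpotent}\}
\]
is a closed cone, cut out by the vanishing of $p_i(\varphi+\beta)\in H^0(K^{2i})$. The first $k$ of these conditions amount to
\begin{equation}\label{eq:count}
\sum_{i=1}^kh^0(K^{2i})=(2k^2+k)\gamma
\end{equation}
scalar equations. For $\GL_n$ and $\Sp_{2n}$, membership in $\Nn_\Ee$ means that $\beta\varphi$ is nilpotent.

\subsection{Dimension counts}\label{sec:counts}

We use three standard facts.

\smallskip\noindent(D1) Suppose that the deformations of the points of a stack are governed, as in \cite{BR}, by a complex of vector bundles $C^0\to C^1$ whose differential is generically surjective. Then $\HH^2$ is the first cohomology of a torsion sheaf, so it vanishes. The stack is thus smooth of dimension $\chi(C^1)-\chi(C^0)$.

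\smallskip\noindent(D2) Let $\Yy\to\Ff$ parametrise additional subsheaves and sections with fixed numerical invariants. Its fibre over a general point is empty or has dimension at most $\dim\Yy-\dim\Ff$. There are only countably many choices of invariants, so this holds for all of them at once.

\smallskip\noindent(D3) The stack of coherent sheaves $A$ of given rank and degree is smooth and irreducible, of dimension $-\chi(A,A)$. The stack of exact sequences $0\to A\to U\to B\to0$ is irreducible. It is smooth and surjective over the stack of pairs $(A,B)$, of relative dimension $-\chi(B,A)$ \cite[Appendix A]{Hoffmann}. Comparing dimensions gives Lange's inequality: for a general bundle $U$,
\begin{equation}\label{eq:Lange}
\chi(A,U/A)\geq0\quad\text{for every subsheaf }A\subset U.
\end{equation}

We also need the following theorem of Hirschowitz and Russo--Teixidor i Bigas \cite{RT}; a proof is given in \cite[Appendix A]{Hoffmann}.

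\begin{theorem}\label{thm:HRT}
Fix ranks and degrees with $\chi(A,B)\geq0$. On a dense open set of pairs of vector bundles $(A,B)$ one has $\Ext^1(A,B)=0$. If moreover $\chi(A,B)>0$ and $\rk A<\rk B$, then on a dense open set of pairs there is an injective map $A\to B$.
\end{theorem}

\section{Fixed points of length two and $G_\RR$-Higgs bundles}\label{sec:real}

The first result holds in any length.

\begin{proposition}\label{prop:weightone}
Let $\Fix$ be any component. For $\Ee$ in a dense open subset of $\Fix$, every function of weight one on $\Ee^+$ vanishes on $\Ee^+\cap h^{-1}(0)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the contraction of $\omega$ with the vector field generating the action. The nilpotent cone is isotropic \cite{Laumon,Ginzburg}, and so are all its subvarieties \cite[Proposition 1.3.30]{CG}. Let $Z$ be an irreducible component of $\Fix^+\cap h^{-1}(0)$, with its reduced structure. Since $Z$ is $\CC^\times$-invariant, $\lambda$ restricts to zero on its smooth locus.

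Trivialise $\Fix^+$ over an open subset of $\Fix$ with \'etale coordinates $x_j$, and let $y_i$ be the fibre coordinates of weight one. All fibre coordinates have positive weight and $\omega$ has weight one, so
\[
\omega|_{\Fix^+}=\sum a_{ij}(x)\,dy_i\wedge dx_j+\sum b_{ijk}(x)\,y_i\,dx_j\wedge dx_k .
\]
Hence $\lambda|_{\Fix^+}=\sum a_{ij}(x)\,y_i\,dx_j$. The matrix $(a_{ij})$ is the pairing of $T_1$ with $T_0$, so it is invertible.

If $Z$ dominates $\Fix$, the forms $dx_j$ are independent at a general point of $Z$, by generic smoothness. So all the $y_i$ vanish on $Z$. It remains to remove from $\Fix$ the closures of the images of the finitely many $Z$ that do not dominate.
\end{proof}

Following \cite[\S6.2]{PN}, a point $\Ee$ is \emph{$G_\RR$-wobbly} if $\Ee^+$ contains a nilpotent $G_\RR$-Higgs bundle other than $\Ee$. A component is $G_\RR$-wobbly if its general point is.

\begin{theorem}\label{thm:real}
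Let $\Fix$ be a component of length two. For general $\Ee=(E,\varphi)\in\Fix$, the map $\beta\mapsto(E,\varphi+\beta)$ identifies $\Nn_\Ee$ with $\Ee^+\cap h^{-1}(0)$. Consequently the following are equivalent:
\begin{enumerate}
\item $\Fix$ is wobbly;
\item $\Fix$ is $G_\RR$-wobbly;
\item $\Nn_\Ee\neq0$ for general $\Ee\in\Fix$.
\end{enumerate}
\end{theorem}

\begin{proof}
The centre of $H$ provides isomorphisms $t\cdot(E,\varphi+\beta)\cong(E,\varphi+t^2\beta)$. Being stable and simple is an open condition, invariant under scaling. So we obtain an equivariant morphism $T_2\to\Ee^+\cong T_1\oplus T_2$, whose derivative at the origin is injective. Comparing weights, its first component is zero and its second is linear. It is therefore an isomorphism onto the common zero locus of the functions of weight one. Now apply Proposition \ref{prop:weightone}. The equivalences follow because very stability is open.
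\end{proof}

\begin{lemma}\label{lm:open}
For general $(E,\varphi)$ in a component of length two, $\varphi$ lies generically on $X$ in the open $H$-orbit of $\fm^-$. In the first three rows of the table, this means respectively that $\varphi$ has maximal generic rank, that $\det\varphi\neq0$, and that $\langle\varphi,\varphi\rangle\neq0$.
\end{lemma}

\begin{proof}
Let $Q$ be the cokernel of $\ad\varphi\colon E(\fh)\to E(\fm^-)K$ modulo torsion. Generically on $X$ it is the normal space to the orbit of $\varphi$. Since $X$ is a curve, the natural map $T_0\to H^0(Q)$ is surjective. There are finitely many $H$-orbits in $\fm^-$, so the generic orbit of $\varphi$ is constant on a dense open subset of $\Ff$. On that subset the map $T_0\to H^0(Q)$ is zero, and hence $H^0(Q)=0$.

By duality $Q=R^*K$, where $R$ is the kernel of $\ad\varphi$ on $E(\fm^+)$. The adjoint Higgs bundle is semistable, so $\deg R\leq0$. Thus $0\geq\chi(Q)\geq\gamma\rk R$, and $Q=0$.
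\end{proof}

\section{Criteria for wobbliness}\label{sec:wobbly}

In this section $\Ee$ is an arbitrary fixed point of length two.

\subsection{Orthogonal and exceptional groups}

\begin{proposition}\label{prop:easy}
For $\SO^*(2n)$, $E_{6(-14)}$ and $E_{7(-25)}$ one has $\Nn_\Ee\neq0$. For $\SO_0(2,m)$ one has $\dim\Nn_\Ee\geq(m-2)d+(m-6)\gamma$.
\end{proposition}

\begin{proof}
By Riemann--Roch, $\dim T_2\geq\deg E(\fm^+)+\gamma\dim\fm^+$, and the degree is positive. By \eqref{eq:count}, $\Nn_\Ee\neq0$ as soon as $\dim\fm^+\geq2r^2+r$. This covers $E_6$ and $E_7$, as $16\geq10$ and $27\geq21$. It also covers $\SO^*(2n)$ with $n=2r+1$, where equality holds.

For $\SO^*(2n)$ with $n=2r$ we may take $p_r=\mathrm{Pf}(\varphi)\mathrm{Pf}(\beta)$. We replace the last condition by the vanishing of $\mathrm{Pf}(\beta)\in H^0(\det V\otimes K^r)$. This leaves
\[
(2r^2-3r+1)\gamma+d+(2r-1)\gamma=d+\tbinom n2\gamma
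\]
equations in at least $(n-1)d+\binom n2\gamma$ unknowns, and $n>2$.

For $\SO_0(2,m)$, the square of $\varphi+\beta$ acts on $L\oplus L^{-1}$, up to sign, by
\begin{equation}\label{eq:Gram}
\begin{pmatrix}\langle\varphi,\beta\rangle&\langle\beta,\beta\rangle\\ \langle\varphi,\varphi\rangle&\langle\varphi,\beta\rangle\end{pmatrix}.
\end{equation}
So it suffices that $\langle\varphi,\beta\rangle\in H^0(K^2)$ and $\langle\beta,\beta\rangle\in H^0(L^2K^2)$ vanish. These are $2d+6\gamma$ equations in at least $m(d+\gamma)$ unknowns.
\end{proof}

\subsection{The symplectic group}

Here $\varphi$ is a symmetric form $V\otimes V\to K$. Counting equations in $T_2$ is no longer enough. We look for $\beta$ as a product of two twisted sections of $V$.

\begin{proposition}\label{prop:sp_exist}
Let $G_\RR=\Sp(2n,\RR)$ with $n\geq3$, and put $x_0=\lfloor(d-2\gamma)/(n-2)\rfloor$. If $2d+2x_0>5\gamma$, then $\Nn_\Ee\neq0$.
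\end{proposition}

\begin{proof}
Put $x=0$ if $2d>5\gamma$. Otherwise put $x=x_0$, so that $0<x\leq d-2\gamma\leq\gamma/2$. In both cases $0\leq x<\gamma$, and the integers
\[
A=d-2\gamma-(n-2)x,\qquad B=d+\gamma+nx
\]
satisfy
\begin{equation}\label{eq:AB}
A\geq0,\qquad B\geq0,\qquad A+B=2d+2x-\gamma\geq3\gamma+g.
\end{equation}
We will find $\ell\in\Pic^{x-\gamma}(X)$ and non-zero sections $u\in H^0(\ell^{-1}V)$ and $v\in H^0(\ell KV)$ such that
\begin{equation}\label{eq:uv}
\varphi(u,u)=0\in H^0(\ell^{-2}K),\qquad\varphi(u,v)=0\in H^0(K^2).
\end{equation}
Then $\beta=u\otimes v+v\otimes u\in H^0(S^2V\otimes K)$ is non-zero. Generically on $X$, the map $\beta\varphi$ sends $V$ into the span of $u$ and $v$, sends $v$ to a multiple of $u$, and kills $u$. So $\beta\in\Nn_\Ee$.

Let $\mathcal L$ be a Poincar\'e bundle on $X\times\Pic^{x-\gamma}(X)$, normalised at a point of $X$. Let $\pi$ be the second projection and $\theta$ the theta class. Fix a reduced divisor $D$ of large degree $N$, and set
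\[
\mathcal A=\pi_*(\mathcal L^{-1}V(D)),\qquad\mathcal B=\pi_*(\mathcal LKV(D)),\qquad\mathcal C=\pi_*(\mathcal L^{-2}K).
\]
The higher direct images vanish; for $\mathcal C$ this uses $x<\gamma$. So these are vector bundles, of ranks $d-nx+nN$, $d+nx+nN$ and $c:=3\gamma-2x$. By Grothendieck--Riemann--Roch, as in \cite[Chapter VIII]{ACGH}, their total Chern classes in rational cohomology are $e^{-n\theta}$, $e^{-n\theta}$ and $e^{-4\theta}$.

Let $\PP$ be the fibre product of the bundles of lines $\PP(\mathcal A)$ and $\PP(\mathcal B)$, with hyperplane classes $\xi$ and $\eta$. Let $Y\subset\PP$ be the locus where $u$ and $v$ have no poles along $D$. It is the zero locus of a section of a bundle with Euler class $(\xi\eta)^{nN}$. On $Y$, the two expressions in \eqref{eq:uv} define a section of
\[
\big(\mathcal C\otimes\Oo(2,0)\big)\oplus\big(H^0(K^2)\otimes\Oo(1,1)\big).
\]
If this section had no zero, the product of the two Euler classes would vanish. This product is
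\[
\epsilon=(\xi\eta)^{nN}\,(2\xi)^ce^{-2\theta/\xi}\,(\xi+\eta)^{3\gamma},
\]
a polynomial in $\xi,\eta,\theta$ because $c\geq g$.

The push-forward of a polynomial $P(\xi,\eta)$ to $\Pic^{x-\gamma}(X)$ is the coefficient of $\xi^{\rk\mathcal A-1}\eta^{\rk\mathcal B-1}$ in $P\,e^{n\theta/\xi}e^{n\theta/\eta}$. Also $\int e^{z\theta}=z^g$. Writing $[\,\cdot\,]$ for the extraction of a coefficient, we get for $i,j\geq0$
\begin{align*}
\int_\PP\xi^i\eta^j\epsilon
&=2^c\,[\xi^{d-nx-1}\eta^{d+nx-1}]\ \xi^{c+i}\eta^j(\xi+\eta)^{3\gamma}\Big(\frac{n-2}\xi+\frac n\eta\Big)^g\\
&=2^c\,[\xi^{A-i}\eta^{B-j}]\ (\xi+\eta)^{3\gamma}\big(n\xi+(n-2)\eta\big)^g.
\end{align*}
Since $n\geq3$, every monomial of degree $3\gamma+g$ occurs in the last polynomial with a positive coefficient. By \eqref{eq:AB} we can choose $i,j\geq 0$ so that $\xi^{A-i}\eta^{B-j}$ is such a monomial. Hence $\epsilon\neq0$, and \eqref{eq:uv} has a solution.
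\end{proof}

\subsection{The general linear group}

\begin{definition}\label{def:adm}
A pair of integers $(k,j)$ is admissible if
\[
1\leq k\leq\min(n_0,n_1),\qquad kd_1-n_1j\geq-k^2\gamma,\qquad n_0j-kd_0\geq-k^2\gamma .
\]
We put $\nu(k,j)=k(d_1-d_0)+(n_0-n_1)j-k(k+1)\gamma$.
\end{definition}

Both notions are compatible with dualisation, which replaces $(n_0,n_1,d_0,d_1,j)$ by $(n_1,n_0,-d_1,-d_0,-j)$. A bundle $I$ has \emph{type} $(k,j)$ if it has rank $k$ and degree $j-k\gamma$. For such a bundle we write $\nu(I)=\nu(k,j)$, and we have
\begin{equation}\label{eq:ab}
a:=\chi(I,F_1)=kd_1-n_1j,\qquad b:=\chi(F_0,IK)=n_0j-kd_0,
\end{equation}
so that $\nu(I)=a+b-k(k+1)\gamma$.

\begin{proposition}\label{prop:gl_exist}
Let $G_\RR=\U(n_0,n_1)$. If $(k,j)$ is admissible, then $\dim\Nn_\Ee\geq\nu(k,j)$.
\end{proposition}

\begin{proof}
We may assume that $\nu(k,j)>0$. Let $C_k\subset\Hom(F_0,F_1K)$ be the closed cone of maps of rank at most $k$. On $C_k$ only the first $k$ coefficients of the characteristic polynomial of $\beta\varphi$ can be non-zero. By \eqref{eq:count}, it suffices to prove
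\begin{equation}\label{eq:Ck}
\dim C_k\geq a+b+k^2\gamma .
\end{equation}

Suppose that $k=\min(n_0,n_1)$, say $k=n_1$. Admissibility gives $j\leq d_1+n_1\gamma$. The right hand side of \eqref{eq:Ck} is non-decreasing in $j$, and it equals $\chi(F_0,F_1K)$ at $j=d_1+n_1\gamma$. As $C_k=\Hom(F_0,F_1K)$, we are done.

Suppose now that $k<\min(n_0,n_1)$. The statement \eqref{eq:Ck} does not involve $\varphi$, and the projectivised cones form a proper family over the stack of pairs $(F_0,F_1)$. By semicontinuity we may take this pair general. As $a+b>0$, we may also assume $a>0$, after dualising if necessary.

Consider the irreducible stack of sequences $0\to N\to F_0\to IK\to0$ with $I$ of type $(k,j)$. We have $\chi(N,IK)=b+k^2\gamma\geq0$. So $\Ext^1(N,IK)=0$ generically, by (D3) and Theorem \ref{thm:HRT}. The projection to $F_0$ is therefore dominant, with general fibre of dimension $b+k^2\gamma$. The projection to $I$ is dominant too. Hence, for general $(F_0,F_1)$, there is a family of quotients $F_0\to IK$ of dimension $b+k^2\gamma$ for which Theorem \ref{thm:HRT} applies to $(I,F_1)$. For each of them, the injective maps $I\to F_1$ form a variety of dimension $a$. The composites $F_0\to IK\to F_1K$ are pairwise distinct, which proves \eqref{eq:Ck}.
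\end{proof}

\section{Criteria for very stability}\label{sec:vs}

In this section $\Ee$ is a general point of a component of length two. In particular Lemma \ref{lm:open} applies.

\subsection{The symplectic group}

Let $q$ be a generically non-degenerate $K$-valued symmetric form on a bundle $U$, and let $I\subset U$ be a subbundle. The infinitesimal action on $q$ gives a map
\begin{equation}\label{eq:surj}
(U/I)^*\otimes U\longrightarrow\Ker(S^2U^*\to S^2I^*)\otimes K .
\end{equation}
This map is generically surjective. Indeed, after identifying $U$ with $U^*K$ at the generic point, it is the multiplication map onto $(U/I)^*\cdot U^*\otimes K$.

\begin{lemma}\label{lm:isotropic}
Let $J\subset V$ be a $\varphi$-isotropic subbundle of rank $u$ and degree $x-u\gamma$. Then
\[
(n-u-1)\,x\leq u\Big(d-\frac{u+3}2\,\gamma\Big).
\]
\end{lemma}

\begin{proof}
The deformation complex of $(V,\varphi,J)$ maps the endomorphisms of $V$ preserving $J$ to $\Ker(S^2V^*\to S^2J^*)K$. It is generically surjective because \eqref{eq:surj} is. By (D1), (D2) and \eqref{eq:dimF},
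\[
0\leq\chi(J,V/J)-\chi(S^2J^*K)=(ud-nx+u^2\gamma)-(u+1)\big(\tfrac32u\gamma-x\big).\qedhere
\]
\end{proof}

The next lemma treats all Jordan types at once.

\begin{lemma}\label{lm:recursion}
Let $\beta\in\Nn_\Ee$ have generic rank $k\geq1$. Then $V$ has a $\varphi$-isotropic subbundle $J$ of rank at least $k/2$ such that
\[
kd-\frac{k(k+1)}2\,\gamma+2\deg J>0.
\]
\end{lemma}

\begin{proof}
\emph{The recursion.} We define triples $(V_i,q_i,b_i)$ in which $q_i\in H^0(S^2V_i^*K)$ is generically non-degenerate, $b_i\in H^0(S^2V_iK)$, and $b_iq_i$ is nilpotent. Start with $(V_0,q_0,b_0)=(V,\varphi,\beta)$. Let $V_{i+1}^*\subset V_i$ be the smallest subbundle such that $b_i\in H^0(S^2V_{i+1}^*K)$, and put
\[
q_{i+1}=b_i,\qquad b_{i+1}=q_i|_{V_{i+1}^*}.
\]
Then $q_{i+1}$ is generically non-degenerate. The product $b_{i+1}q_{i+1}$ is the transpose of the restriction of $b_iq_i$ to $V_{i+1}^*$, so it is nilpotent.

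Write $k_i=\rk V_i$ and $e_i=\deg V_i$, so that $k_0=n$, $k_1=k$ and $e_0=d$. By nilpotency the $k_i$ decrease strictly until they reach zero. The radical of $q_{i-1}|_{V_i^*}$ has rank $k_i-k_{i+1}$, and this cannot exceed the corank of $V_i^*$ in $V_{i-1}$. Also $\det q_i\neq0$. Therefore
\begin{equation}\label{eq:ri}
r_i:=k_{i-1}-2k_i+k_{i+1}\geq0,\qquad e_i\leq k_i\gamma\qquad(i\geq1).
\end{equation}

\emph{The isotropic subbundle.} The inclusion $V_{i+2}^*\subset V_{i+1}$ dualises to a surjection $V_{i+1}^*\to V_{i+2}$, and $q_i|_{V_{i+1}^*}$ is the pull-back of $q_{i+2}$. So the preimage of an isotropic subbundle of $V_{i+2}$ is an isotropic subbundle of $V_i$. Starting from the zero bundle at a large even index, we reach an isotropic subbundle $J\subset V$ with
\[
\rk J=(k_1-k_2)+(k_3-k_4)+\cdots,\qquad\deg J=-\sum_{i\geq1}e_i .
\]
By \eqref{eq:ri} the differences $k_i-k_{i+1}$ are non-increasing, so $\rk J\geq k/2$.

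\emph{The dimension count.} Fix all $k_i$ and $e_i$. Let $\Yy_i$ be the stack of triples $(V_i,q_i,b_i)$ together with all the later subbundles. It is a point for large $i$. A fibre of $\Yy_i\to\Yy_{i+1}$ parametrises a bundle $V_i$ containing the given $V_{i+1}^*$ as a subbundle, and a generically non-degenerate extension $q_i$ of $b_{i+1}$. Its deformation complex is \eqref{eq:surj}. By (D1) its dimension is
\[
\chi(S^2V_i^*K)-\chi(S^2V_{i+1}K)+k_i^2\gamma+\chi(V_i\otimes V_{i+1}).
\]
We sum over $i\geq0$ and subtract $\dim\Ff=\chi(S^2V_0^*K)+k_0^2\gamma$. Since
\begin{align*}
\chi(S^2V_i^*K)-\chi(S^2V_iK)&=-2(k_i+1)e_i,\\
\chi(V_i\otimes V_{i+1})&=k_ie_{i+1}+k_{i+1}e_i-k_ik_{i+1}\gamma,
\end{align*}
we obtain
\begin{align*}
\dim\Yy_0-\dim\Ff&\leq kd+\sum_{i\geq1}(r_i-2)e_i-\gamma\sum_{i\geq1}k_i(k_{i-1}-k_i)\\
&\leq kd+2\deg J-\gamma\sum_{i\geq1}k_i(k_i-k_{i+1}).
\end{align*}
The second line uses $r_ie_i\leq r_ik_i\gamma$, which follows from \eqref{eq:ri}. Each term $k_i(k_i-k_{i+1})$ is at least the sum of the integers in $(k_{i+1},k_i]$, so the last sum is at least $k(k+1)/2$. Finally, the fibre of $\Yy_0$ over $\Ee$ contains all non-zero multiples of $\beta$. So $\dim\Yy_0-\dim\Ff\geq1$ by (D2).
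\end{proof}

\begin{proposition}\label{prop:sp_bound}
Let $G_\RR=\Sp(2n,\RR)$. If $\Nn_\Ee\neq0$, then $n\geq3$ and $2d+2x_0>5\gamma$, where $x_0=\lfloor(d-2\gamma)/(n-2)\rfloor$.
\end{proposition}

\begin{proof}
Take $k$ and $J$ as in Lemma \ref{lm:recursion}, and write $u=\rk J$ and $\deg J=x-u\gamma$. Then $1\leq u\leq n/2$, $k\leq2u$, and
\begin{equation}\label{eq:key}
kd-\frac{k(k+1)}2\,\gamma-2u\gamma+2x>0.
\end{equation}
In particular $n\geq2$.

Suppose that $n=2$. Lemma \ref{lm:isotropic} gives $d\geq2\gamma$, so $d=2\gamma$ and $\varphi$ is everywhere non-degenerate. The isotropic lines form an \'etale double cover of $X$ with a section. Hence $V=J\oplus J'$ with $J'$ isotropic, and we may assume $\deg J\geq\gamma$. Then $J\oplus\varphi(J)K^{-1}\subset V\oplus V^*$ is $\varphi$-invariant, Lagrangian and of non-negative degree. This contradicts stability.

So $n\geq3$, and $n-u-1>0$. If $2d>5\gamma$, then $x_0\geq0$ and we are done. Assume that $2d\leq5\gamma$. If $u\geq2$, Lemma \ref{lm:isotropic} gives $x\leq0$. The left hand side of \eqref{eq:key} is then at most $\big(\frac12k(4-k)-4\big)\gamma<0$, which is impossible. Thus $u=1$ and $k\leq2$, and Lemma \ref{lm:isotropic} gives $x\leq x_0$.

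For $k=2$, \eqref{eq:key} reads $2d+2x>5\gamma$. For $k=1$ it reads $d+2x>3\gamma$. This forces $x>0$, hence $d>2\gamma$, and again $2d+2x>5\gamma$.
\end{proof}

\subsection{The orthogonal group}

\begin{proposition}\label{prop:so_bound}
Let $G_\RR=\SO_0(2,m)$ with $m\geq4$. If $\Nn_\Ee\neq0$, then $\dim\Nn_\Ee\leq(m-2)d+(m-6)\gamma$.
\end{proposition}

\begin{proof}
As $\langle\varphi,\varphi\rangle\neq0$, the matrix \eqref{eq:Gram} is nilpotent only if $\langle\varphi,\beta\rangle=\langle\beta,\beta\rangle=0$. So a non-zero $\beta\in\Nn_\Ee$ spans an isotropic line subbundle $\ell\subset W$, with
\[
\varphi\in H^0(L^{-1}\ell^\perp K),\qquad\beta\in H^0(L\ell K).
\]
In particular $y:=\deg\ell\geq-d-2\gamma$. Let $\fp\subset\mathfrak{so}(W)$ be the stabiliser of $\ell$. The deformation complex of $(L,W,\ell,\varphi,\beta)$ is
\[
\Oo\oplus\fp\longrightarrow L^{-1}\ell^\perp K\oplus L\ell K .
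\]
It is generically surjective. Indeed, by Witt's theorem, $\CC^\times$ and the stabiliser of $\ell$ in $\mathrm O_m$ together act transitively on pairs formed by a non-isotropic vector of $\ell^\perp$ and a non-zero vector of $\ell$.

We have $\mathfrak{so}(W)/\fp=\ell^{-1}\otimes\ell^\perp/\ell$ and $W/\ell^\perp=\ell^{-1}$. By (D1), (D2) and \eqref{eq:dimF}, the fields $\beta$ with a given $y$ form a set of dimension at most
\[
\chi(\ell^{-1}\otimes\ell^\perp/\ell)-\chi(L^{-1}\ell^{-1}K)+\chi(L\ell K)=2d-(m-4)y-(m-2)\gamma .
\]
The lower bound on $y$ gives the result.
\end{proof}

\subsection{The general linear group}

\begin{lemma}\label{lm:nilp}
Fix a reduced divisor $D$ of degree $c\geq0$. Consider bundles $U$ of rank $\rho$, with lines $\ell_p\subset U_p$ for $p\in D$, and with a nilpotent map $\vartheta\colon U\to UK^2$ of generic rank $k$ that kills every $\ell_p$. These data form a stack of dimension at most
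\[
(\rho^2+2\rho k-k^2-k)\gamma+c(\rho-k-1).
\]
\end{lemma}

\begin{proof}
Add to the data the flag of subbundles $U^i=\Ker\vartheta^i$. Fix their ranks and degrees. For each $p\in D$, fix also the least $i=i(p)$ with $\ell_p\subset U^i_p$. Let $\fp$ be the bundle of endomorphisms preserving the flag, and $\fn$ its nilradical. Let $\fp'\subset\fp$ and $\fn'\subset\fn$ be the subsheaves that respectively preserve and kill the lines. Their colengths at $p$ are $\rk U^{i(p)}-1$ and $\rk U^{i(p)-1}$.

The deformation complex is $\ad\vartheta\colon\fp'\to\fn'K^2$. It is generically surjective, because the nilpotent matrices with a given kernel flag form an open subset of the nilradical and a single orbit of the parabolic group. As $\deg\fp=\deg\fn$ and $\rk\fp+\rk\fn=\rho^2$, (D1) gives the dimension
\[
(\rho^2+2\rk\fn)\gamma+\sum_{p\in D}\big(\rk(U^{i(p)}/U^{i(p)-1})-1\big).
\]
Finally $\rk(U^i/U^{i-1})\leq\rk U^1=\rho-k$, and $2\rk\fn\leq2k(\rho-k)+k(k-1)$.
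\end{proof}

\begin{proposition}\label{prop:gl_bound}
Let $G_\RR=\U(n_0,n_1)$. If $\Nn_\Ee\neq0$, then $\dim\Nn_\Ee\leq\nu(k,j)$ for some admissible pair $(k,j)$.
\end{proposition}

\begin{proof}
By duality we may assume $s:=n_0-n_1\geq0$. Lemma \ref{lm:open} gives an exact sequence
\[
0\longrightarrow F_1K^{-1}\longrightarrow F_0\longrightarrow S\longrightarrow0,
\]
and \eqref{eq:dimF} becomes $\dim\Ff=n_0^2\gamma+\chi(F_1K^{-1},S)$. By (D3) the pair $(F_1,S)$ is general. So $S$ is a stable bundle if $s>0$, and $S=\Oo_D$ with $D$ reduced if $s=0$.

If $s>0$, stability applied to the invariant subbundle $F_1\oplus F_1K^{-1}$ gives $\mu(S)>\mu(F_1)-\gamma$. Hence $\mu(S)>\mu(F_0)$ and $\chi(F_1K^{-1},S)>0$. Thus $\Ext^1(F_1K^{-1},S)=0$, by Theorem \ref{thm:HRT} if $s>0$ and trivially if $s=0$. It follows that $F_0$ is general as well, so \eqref{eq:Lange} holds for both $F_0$ and $F_1$.

Let $0\neq\beta\in\Nn_\Ee$ have image $IK$, where $I\subset F_1$ is a subsheaf of type $(k,j)$. By \eqref{eq:ab}, the inequalities \eqref{eq:Lange} for $I\subset F_1$ and $\Ker\beta\subset F_0$ say that $(k,j)$ is admissible. Stratify the pairs $(\Ee,\beta)$ by $(k,j)$ and by $\dim\Hom(S,F_1/I)$. Let $\delta$ be the dimension of the stratum of $\Nn_\Ee$ containing $\beta$. It suffices to bound $\delta$.

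\smallskip
\underline{Case 1:} $s=0$. Here $c=\deg D=2n_0\gamma-(d_1-d_0)$ and $\dim\Ff=n_0^2\gamma+n_0c$. The pair $(\Ee,\beta)$ is determined by $D$, $F_1$, the lines $\Ker\varphi_p$ for $p\in D$, and $\vartheta=\beta\varphi$. We apply Lemma \ref{lm:nilp} and allow $c$ parameters for $D$. By (D2),
\[
\delta\leq(2n_0k-k^2-k)\gamma-ck=\nu(k,j).
\]

\underline{Case 2:} $s>0$. Put $\vartheta=\varphi\beta\colon F_0\to F_0K^2$, which has generic rank $k$. The pair $(F_0,\vartheta)$ determines the subsheaf $IK^{-1}\subset F_0$. Given this pair, $(\Ee,\beta)$ is determined by the quotient $S$ of $F_0/IK^{-1}$. The tangent space to the corresponding Quot scheme is $\Hom((F_1/I)K^{-1},S)$. By Serre duality its dimension is
\[
\chi(F_1K^{-1},S)+\chi(S,I)+\dim\Hom(S,F_1/I).
\]
Since $\deg S=d_0-d_1+2n_1\gamma$, every bundle $I$ of rank $k$ satisfies
\begin{equation}\label{eq:nuS}
\nu(I)=(2n_0k-k^2-k)\gamma+\chi(S,I).
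\end{equation}
So Lemma \ref{lm:nilp} with $c=0$, together with (D2), gives
\begin{equation}\label{eq:excess}
\delta\leq\nu(I)+\dim\Hom(S,F_1/I).
\end{equation}

We absorb the last term by enlarging $I$. Let $R\subset F_1/I$ be the step of the Harder--Narasimhan filtration made of the torsion and the factors of slope at least $\mu(S)$. Let $l=\rk R$, and let $\tilde I\subset F_1$ be the preimage of $R$. A semistable bundle of slope $\mu\geq0$ satisfies $h^0\leq\deg+\rk$, as one sees by twisting down by $\lfloor\mu\rfloor+1$ points. Tensor products of semistable bundles are semistable, so
\[
\dim\Hom(S,F_1/I)=h^0(S^*R)\leq\deg(S^*R)+sl\leq\chi(S,R)+2sl\gamma .
\]
On the other hand, \eqref{eq:nuS} and $k+l\leq n_1$ give
\[
\nu(\tilde I)-\nu(I)=\chi(S,R)+l(2n_0-2k-l-1)\gamma\geq\chi(S,R)+2sl\gamma .
\]
Hence \eqref{eq:excess} yields $\delta\leq\nu(\tilde I)$.

It remains to check that the type of $\tilde I$ is admissible. The inequality involving $d_1$ is \eqref{eq:Lange} for $\tilde I\subset F_1$. The slopes of $R$ exceed $\mu(F_0)$, so $\chi(F_0,RK)\geq0$. Therefore $\chi(F_0,\tilde IK)\geq\chi(F_0,IK)\geq-(k+l)^2\gamma$, which is the inequality involving $d_0$.
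\end{proof}

\section{Wobbliness of length two components}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be any curve of genus $g\geq2$, and let $\Fix$ be a component of length two with real form $G_\RR$. Then $\Fix$ is wobbly if and only if it is $G_\RR$-wobbly, and this happens exactly in the following cases.
\begin{enumerate}
\item\label{it:sp} For $\Sp(2n,\RR)$: when $n\geq3$ and
\[
2d+2\left\lfloor\frac{d-2(g-1)}{n-2}\right\rfloor>5(g-1).
\]
\item\label{it:so} For $\SO_0(2,m)$ with $m\geq4$: when $(m-2)d>(6-m)(g-1)$. This always holds if $m\geq6$.
\item\label{it:always} For $\SO^*(2n)$ with $n\geq3$, for $E_{6(-14)}$ and for $E_{7(-25)}$: always.
\item\label{it:gl} For $\U(n_0,n_1)$: when there are integers $1\leq k\leq\min(n_0,n_1)$ and $j$ such that $a=kd_1-n_1j$ and $b=n_0j-kd_0$ satisfy
\[
\min(a,b)\geq-k^2(g-1),\qquad a+b>k(k+1)(g-1).
\]
\end{enumerate}
Moreover, at a general point $\Ee$ of a wobbly component, $\Ee^+\cap h^{-1}(0)$ has dimension $(m-2)d+(m-6)(g-1)$ in case \eqref{it:so}. In case \eqref{it:gl} its dimension is the maximum of $\nu$ over the admissible pairs.
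\end{theorem}

Two of the families overlap, which gives a check on the statement.

\begin{example}\label{ex:22}
Let $n_0=n_1=2$. Then $\nu(1,j)=d_1-d_0-2\gamma$ and $\nu(2,j)=2(d_1-d_0-3\gamma)$. An admissible pair $(1,j)$ exists, since $[d_0-\gamma,d_1+\gamma]$ contains an even integer. So the component is very stable if and only if $d_1-d_0\leq2\gamma$. The isogeny $\mathrm{SL}_4\to\SO_6$ takes $\mathrm{SU}(2,2)$ to $\SO_0(2,4)$, with $L=\det F_1$ and $d=d_1=-d_0$. The condition becomes $d\leq\gamma$. This agrees with case \eqref{it:so}, which rests on a different dimension count.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:real}, the two notions of wobbliness agree, and it suffices to study $\Nn_\Ee$ at a general point. Case \eqref{it:sp} follows from Propositions \ref{prop:sp_exist} and \ref{prop:sp_bound}. Case \eqref{it:always} follows from Proposition \ref{prop:easy}. Case \eqref{it:so} and its dimension formula follow from Propositions \ref{prop:easy} and \ref{prop:so_bound}. Case \eqref{it:gl} and its dimension formula follow from Propositions \ref{prop:gl_exist} and \ref{prop:gl_bound}.
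\end{proof}

We next check that the very stable ranges in \eqref{it:sp} and \eqref{it:gl} are realised.

\begin{corollary}
For $\Sp(2n,\RR)$ there is a component of length two of every degree $0<d<n(g-1)$. In particular, for every $n\geq3$ and every $0<d\leq2g-2$ there are very stable $\Sp_{2n}$-Higgs bundles of length two and degree $d$.
\end{corollary}

\begin{proof}
Let $f\colon Y\to X$ be a connected cyclic \'etale cover of degree $n$. Take a general effective divisor $D$ on $Y$ of degree $2n\gamma-2d>0$, and a square root $N$ of $K_Y(-D)$. No non-trivial deck transformation acts trivially on $\Pic^0(Y)$. So the conjugates of $\Oo(D)$, and hence those of $N$, are pairwise distinct. Therefore $V=f_*N$ is stable, of rank $n$ and degree $d$. The trace of $N^2\to K_Y$ is a generically non-degenerate symmetric form $\varphi$ on $V$.

Consider a $\varphi$-invariant subbundle of $V\oplus V^*$. If its projection to $V$ has rank $a$, then it meets $V^*$ in rank $b\geq a$. Its degree is at most $(a-b)d/n\leq0$. By stability of $V$, the degree is zero only for $0$ and $V\oplus V^*$. So $(V\oplus V^*,\varphi)$ is a stable Higgs vector bundle, and hence it is stable and simple as an $\Sp_{2n}$-Higgs bundle. The last statement follows from Theorem \ref{thm:main}\eqref{it:sp}.
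\end{proof}

\begin{corollary}\label{cor:types}
Let $n_0\geq n_1$ and $\sigma=n_0d_1-n_1d_0$. If $n_0>2n_1$, every component of type $(n_0,n_1)$ is wobbly. If $n_0\leq2n_1$, every component with $\sigma\leq(3n_1-n_0)(g-1)$ is very stable, and on every curve such components exist for suitable degrees.
\end{corollary}

\begin{proof}
Recall that $\sigma>0$. The pair $(n_1,d_1+n_1\gamma)$ is admissible and has $\nu=\sigma+n_1(n_0-2n_1-1)\gamma$. This proves the first claim.

In the notation of \eqref{eq:ab} we have $n_0a+n_1b=k\sigma$. For an admissible pair $a\geq-k^2\gamma$, so
\[
n_1\nu(k,j)\leq k\big(\sigma-n_1\gamma-k(2n_1-n_0)\gamma\big).
\]
This proves the second claim. Finally, by \cite[Theorem A]{BGG} applied to the triple $F_1\to F_0K$ with parameter $2g-2$, stable fixed points exist whenever $0<\sigma<n_1(n_0+n_1)\gamma$. We may choose the degrees so that $\sigma=\gcd(n_0,n_1)$.
\end{proof}

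\begin{remark}\label{rk:correction}
Example \ref{ex:22} and Corollary \ref{cor:types} contradict \cite[Theorem 6.1]{PN}. The second part of the proof given there takes a line subbundle $M\subset F_1$, defines $\tilde N$ by $\tilde NK^{-1}=F_0/MK^{-1}$, and applies Riemann--Roch to $\tilde N^*MK^2$. The computation uses $d_0-\deg M$ for the degree of $\tilde N$, whereas this degree is $d_0-\deg M+2n_0(g-1)$. With the latter value the Euler characteristic need not be positive. The first part of that proof is not affected.
\end{remark}

\section{Virtual equivariant multiplicities}\label{sec:mult}

The virtual equivariant multiplicity $m_\Ee(t)$ is the Hilbert series of the graded ring of functions on $\Ee^+$, divided by that of the Hitchin base \cite{HH}. If $\Ee$ is very stable, it is a polynomial, and $h|_{\Ee^+}$ is finite of degree $m_\Ee(1)$. Put $[i]_t=(1-t^i)/(1-t)$.

\begin{proposition}
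Let $\Ee$ be a fixed point of length two and degree $d$ for $\Sp(2n,\RR)$. Then
\[
m_\Ee(t)=[2]_t^{-(n+1)(d+n\gamma/2)}\prod_{i=1}^n[2i]_t^{(4i-1)\gamma},
\]
and this is a polynomial whether or not $\Ee$ is wobbly.
\end{proposition}

\begin{proof}
Sections of $E(\fm^-)$ commute with $\varphi$, so they vanish by simplicity. By Serre duality, $\dim T_2=\chi(S^2V\otimes K)=(n+1)(d+n\gamma/2)$. The Hitchin base $\bigoplus_{i=1}^nH^0(K^{2i})$ has dimension $\dim T_1+\dim T_2$, which gives the formula. Each $[2i]_t$ is divisible by $[2]_t$, and the product has at least $\dim T_2$ such factors.
\end{proof}

Thus the polynomiality test of \cite{HH} detects none of the wobbly components in Theorem \ref{thm:main}\eqref{it:sp}. On the remaining components, the Hitchin map restricted to a general $\Ee^+$ is finite, of degree
\[
2^{-(n+1)(d+n(g-1)/2)}\prod_{i=1}^n(2i)^{(4i-1)(g-1)}.
\]

\end{document}
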